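\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,textwidth=14cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\te}{\mathcal{T}_\epsilon}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Derivation of the Doyle--Fuller--Newman battery model from the pore scale for general microstructures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the pore-scale model of a lithium-ion cell, with concentration-dependent transport in the electrolyte, slow nonlinear diffusion in the active material, and interface kinetics of Butler--Volmer type. We prove that, as the pore size tends to zero, its solutions converge uniformly to the solution of a Doyle--Fuller--Newman model, on the whole life span of the limit. The microstructure has to be uniformly Lipschitz, with conducting phases of bounded tortuosity. No periodicity or stationarity is assumed, and the active material may be connected or dispersed. In this generality the result holds along a subsequence that depends only on the microstructure. Periodic and ergodic electrodes, and the classical model with spherical particles, are special cases.
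\end{abstract}

\section{Introduction}

We are concerned with the transport of lithium and charge in a cell made of two porous electrodes and a separator. The pores have size $\e$ and are filled with an electrolyte. Lithium is stored in an active material with diffusivity of order $\e^2$. It crosses the interface at a rate that depends nonlinearly on both concentrations and on the jump of the electric potential. Our goal is to identify the limit $\e\to0$.

Resolving the pores of a whole cell is too expensive for design and control. In practice one uses the model of Doyle, Fuller and Newman (DFN) \cite{DFN,FDN}, which is the standard continuum description of lithium-ion batteries. It couples macroscopic equations for the salt concentration and two potentials to a diffusion problem in a particle attached to every macroscopic point. The model was introduced by averaging arguments, and we know of no proof that pore-scale solutions converge to it.

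There are three obstacles. First, the gradient of the lithium concentration is of order $1/\e$, so the energy estimate gives no compactness in the macroscopic variable. Second, the constitutive laws grow exponentially in the potentials and are singular at depletion and saturation. They can be used only if all unknowns are controlled pointwise, uniformly in $\e$. Third, real electrodes are not periodic.

For the first obstacle we use the central idea of Gahn and Neuss-Radu \cite{GNR}, who treat periodic thin channels with critical diffusivity. They compare the solution with its lattice shifts by a localized energy estimate, and conclude that the unfolded sequence converges strongly. Without a lattice there are no exact shifts. However, the geometries seen on the scale $\e$ form a compact space, so there are approximate ones. We unfold over this space and compare the solution at any two places whose surroundings look alike.

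For the second obstacle we truncate the constitutive laws and prove H\"older estimates independent of $\e$. These make the convergence uniform, so that the truncation is inactive as long as the limit stays in the physical range. Since the effective coefficients are merely measurable, both the shift estimate and uniqueness have to be proved without gradient bounds. We do this with an energy weighted by the oscillation of the solution.

Formal two-scale derivations of the DFN model in periodic media are given in \cite{CiucciLai,RDP,AOB,Hunt}; see also the survey \cite{Rich}. Versions with a distribution of particle sizes are used in modelling \cite{Kirk}. Local well-posedness of macroscopic battery models is studied in \cite{WXZ,DGR}. Rigorous homogenization results for ion transport, such as \cite{RMK,BGN}, concern periodic media without intercalation. The scaling of the active material is that of double porosity \cite{ADH}. Nonlinear periodic problems with this scaling are treated in \cite{HJM,BLM}, and linear random ones in \cite{BMP}. Shift estimates appear already in \cite{NRJ}. Close to our use of them is the recent work \cite{Eden}, where evolving inclusions are viewed as cell problems driven by the outer field, and strong convergence follows from a stability estimate. Describing a limit by a measure on local patterns goes back to \cite{AM}.

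Section \ref{S2} presents the microscopic model and the estimates for solutions and their differences. Section \ref{S3} introduces the unfolding operator and proves the compactness results. The macroscopic model and the main theorem are in Section \ref{S4}.

\subsection{Highlights and original contributions}

The paper contains the following results.
\begin{enumerate}[label=-]
\item Uniform H\"older estimates for the truncated pore-scale system, see Proposition \ref{Pexist};
\item A shift estimate for quasilinear slow diffusion with a nonlinear interface law, see Lemmas \ref{Lstab} and \ref{Lshift};
\item Uniform convergence of the unfolded concentration without periodicity, see Theorem \ref{Tcomp};
\item Existence of pore-scale solutions, and their convergence to a DFN model, on every compact part of the life span of the limit, see Theorem \ref{Tmain}. This covers a full three-dimensional cell, a concentration-dependent transference number, and non-monotone open-circuit potentials. To our knowledge it is new even for periodic electrodes with constant transport coefficients.
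\end{enumerate}

\section{The microscopic model}\label{S2}

Let $\Sigma\subset\R^2$ be a rectangle and $0<l^-<l^+<1$. The cell and its electrodes are
\[
\Omega=\Sigma\times(0,1),\qquad \Omega^-=\Sigma\times(0,l^-),\qquad \Omega^+=\Sigma\times(l^+,1).
\]
Fix $L\ge1$, and let $\e\in(0,1]$ run through a sequence tending to zero. An open set is called \emph{$L$-Lipschitz} if, in the ball of radius $1/L$ around each of its boundary points, it coincides with the strict epigraph of an $L$-Lipschitz function in suitable orthonormal coordinates. A measure $\gamma$ has \emph{quadratic growth} if $\gamma(B_r(x))\le Cr^2$ for all $x$ and $r\le1$.

For each $\e$ we are given open sets $E_\e\subset\Omega$ (electrolyte), $S_\e^\pm\subset\Omega^\pm$ (electronic conductor) and $P_\e^\pm\subset\Omega^\pm$ (active material). The reacting surfaces are Borel sets
\[
\Gamma_\e^\pm\subset\partial P_\e^\pm\cap\overline{E_\e}\cap\overline{S_\e^\pm}.
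\]
Symbols without $\pm$ denote the unions, and $\mu_\e=\e\,\mathcal H^2|_{\Gamma_\e}$. The sets $E_\e$ and $S_\e$ may overlap, as they do in a nanoporous conductive binder. We assume:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The sets $\e^{-1}E_\e$, $\e^{-1}S_\e^\pm$ and $\e^{-1}P_\e^\pm$ are $L$-Lipschitz.
\item\label{G2} For $(G,O)=(E_\e,\Omega)$ and $(G,O)=(S_\e^\pm,\Omega^\pm)$, every point of $O$ is within distance $L\e$ of $G$. Any two points $x,x'\in G$ are joined in $G$ by a curve of length at most $L|x-x'|$.
\item\label{G3} $\mu_\e(\Gamma_\e^\pm)\ge1/L$. The contacts are described by probability measures $\nu_\e^\pm$ on $\overline{S_\e^\pm}$ with $\nu_\e^\pm(B_r(x))\le Lr^2$ for all $x$ and $r$. We put $\nu_\e=\nu_\e^+-\nu_\e^-$.
\end{enumerate}
Typically $\nu_\e^\pm$ is the normalized area on the contact with a current collector. By \ref{G1}, $\mu_\e$ has quadratic growth uniformly in $\e$.

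\subsection{The equations}

The unknowns are the salt concentration $c$, the potentials $\phi$ and $\psi$, and the degree of lithiation $u$. They satisfy
\begin{subequations}\label{micro}
\begin{align}
\theta_\e\partial_tc&=\nabla\cdot\big(D(c)a_\e\nabla c-\tau(c)\kappa(c)a_\e\nabla\phi\big)&&\text{in }E_\e,\label{mc}\\
0&=\nabla\cdot\big(\kappa(c)a_\e\nabla\phi\big)+j\mu_\e&&\text{in }E_\e,\label{mphi}\\
0&=\nabla\cdot(b_\e\nabla\psi)-j\mu_\e+I(t)\nu_\e&&\text{in }S_\e,\label{mpsi}\\
\beta^\pm\partial_tu&=\e^2\nabla\cdot\big(d^\pm(u)\nabla u\big)-j\mu_\e&&\text{in }P_\e^\pm,\label{mu}\\
j&=J^\pm(c,u,\eta),\qquad\eta=\psi-\phi&&\text{on }\Gamma_\e^\pm,
\end{align}
\end{subequations}
with $c(0)=c^{\rm in}$, $u(0)=u^{\rm in}$ and $\int\psi\,d\nu_\e^-=0$. The measures prescribe the fluxes through the interfaces and contacts, and all other boundary fluxes vanish. Here $I$ is the applied current, and $V_\e=\int\psi\,d\nu_\e$ is the terminal voltage.

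This is the usual isothermal concentrated-solution model \cite{Latz,Rich}. The function $1-\tau$ is the transference number, and $\phi+\Lambda(c)$ is the electrolyte potential, $\Lambda$ being the diffusion potential. The standard kinetics are
\begin{equation}\label{BV}
J^\pm(c,u,\eta)=k^\pm\sqrt{c\,u(1-u)}\,\sinh\tfrac12\big(\eta-\Lambda(c)-U^\pm(u)\big),
\end{equation}
with open-circuit potentials $U^\pm$. From now on we omit $\pm$ on $\beta$, $d$ and $J$.

\subsubsection{Assumptions on the data}

\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The function $\theta_\e(x)$ and the symmetric matrices $a_\e(x),b_\e(x)$ are measurable, with values, respectively eigenvalues, in $[1/L,L]$.
\item The functions $D,\kappa,\tau$ on $(0,\infty)$ and $d$ on $(0,1)$ are locally Lipschitz. Moreover $D,\kappa,d,\beta>0$.
\item $J$ is locally Lipschitz on $(0,\infty)\times(0,1)\times\R$. For each compact $K\subset(0,\infty)\times(0,1)$ there is $\lambda>0$ with $\partial_\eta J\ge\lambda$ on $K\times\R$.
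\item\label{A4} $I$ is a locally bounded Borel function on $[0,\infty)$. The functions $c^{\rm in}:\overline\Omega\to(0,\infty)$ and $u^{\rm in}:\overline\Omega\to(0,1)$ are Lipschitz.
\end{enumerate}
The law \eqref{BV} is admissible for all locally Lipschitz $\Lambda$ and $U^\pm$.

\subsection{Weak solutions of the microscopic problem}

Throughout, ``$\theta\partial_tw=\nabla\cdot q+h\gamma$ in $G$'' means that
\[
-\int_0^T\!\!\int_G\theta w\,\partial_t\zeta-\int_G\theta w(0)\zeta(0)+\int_0^T\!\!\int_Gq\cdot\nabla\zeta=\int_0^T\!\!\int h\zeta\,d\gamma
\]
for all $\zeta\in C_c^\infty([0,T)\times\R^3)$. Stationary equations are understood in the same way. Thus \eqref{mphi}--\eqref{mpsi} read
\begin{equation}\label{pot}
\int_{E_\e}\kappa(c)a_\e\nabla\phi\cdot\nabla\zeta+\int_{S_\e}b_\e\nabla\psi\cdot\nabla\xi+\int J(c,u,\psi-\phi)(\xi-\zeta)\,d\mu_\e=I\int\xi\,d\nu_\e .
\end{equation}

\begin{definition}\label{Dsol}
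A solution on $[0,T]$ consists of $c>0$ and $0<u<1$, continuous on $[0,T]\times\overline{E_\e}$ and $[0,T]\times\overline{P_\e}$ and of class $L^2(0,T;H^1)$, and of potentials $\phi(t),\psi(t)$ of class $H^1$, continuous up to the boundary. We require \eqref{mc} and \eqref{mu} with their initial conditions, and, for every $t$, \eqref{pot} and $\int\psi\,d\nu_\e^-=0$.
\end{definition}

For large $R$ put $K_R=[1/R,R]\times[1/R,1-1/R]$. In the \emph{truncated problem} we replace $(c,u)$ by its projection onto $K_R$ in all constitutive functions, and drop the constraints on the values of $c$ and $u$. Every solution solves the truncated problem for all large $R$.

Until Theorem \ref{Tmain} we fix $R$ and $T$ and work with the truncated functions. Constants may depend on $R$, $T$ and the data, but not on $\e$. Bounded H\"older functions are extended to the whole space with the same norm, by McShane's formula.

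\subsection{Existence and a priori estimates}

Call an open set $G$ with locally Lipschitz boundary \emph{regular} if there is $C$ such that, for $x\in\overline G$ and $r\le1/C$:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $|G\cap B_r(x)|\ge r^3/C$;
\item\label{R2} $\inf_{k\in\R}\|w-k\|_{L^2(G\cap B_r(x))}\le Cr\|\nabla w\|_{L^2(G\cap B_{Cr}(x))}$;
\item\label{R3} points $x',x''\in G\cap B_r(x)$ are joined in $G$ by a curve of length at most $C|x'-x''|$;
\item\label{R4} $\int|w|\,d\gamma\le C\|w\|_{W^{1,1}(G)}$ for all measures $\gamma$ on $\overline G$ with $\gamma(B_s(x'))\le s^2$ for all $x'$ and $s\le1$.
\end{enumerate}
The last inequality is required for Lipschitz $w$, and defines traces by density. Let $\varrho=1$ or $\varrho=e^{-|x-x_0|}$, and write $\|w\|^2=\int_G\varrho w^2$ and $\|w\|_\gamma^2=\int\varrho w^2d\gamma$. Applying \ref{R4} to $\varrho w^2$ gives, for $\gamma$ of quadratic growth,
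\begin{equation}\label{trace}
\|w\|_\gamma^2\le C\|w\|\,\big(\|w\|+\|\nabla w\|\big).
\end{equation}

The next lemma follows the construction of extension operators in \cite{ACDP}.

\begin{lemma}\label{Lgeo}
All $L$-Lipschitz sets, and the sets $G$ in \ref{G2}, are regular with a uniform constant. The latter satisfy, uniformly in $\e$, the Poincar\'e inequality and
\begin{equation}\label{L4}
\|w\|_{L^4(\gamma)}\le C\|w\|_{H^1(G)}\qquad\text{for $\gamma$ of quadratic growth on }\overline G.
\end{equation}
Moreover, there are linear operators $\M:W^{1,1}(G)\to C^\infty(\overline O)$ such that $\M w(x)$ is a convex combination of averages of $w$ over balls of radius $\e/C$ in $G\cap B_{C\e}(x)$, and
\begin{equation}\label{Mgrad}
|\nabla\M w(x)|^p\le C\e^{-3}\int_{G\cap B_{C\e}(x)}|\nabla w|^p,\qquad p=1,2.
\end{equation}
\end{lemma}

\begin{proof}
For $L$-Lipschitz sets, flattening the boundary gives \ref{R1}--\ref{R3} and the $L^1$ version of \ref{R2}. Stein's extension operator \cite[Ch.~VI]{Stein} is bounded on $W^{1,p}$, $1\le p\le\infty$, with norm depending only on $L$. Together with the inequality $\int|v|\,d\gamma\le C\|v\|_{W^{1,1}(\R^3)}$ of \cite{MZ}, this gives \ref{R4}.

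Let $(G,O)$ be as in \ref{G2}, so that \ref{R3} holds. By scaling, \ref{R1} and the $L^p$ version of \ref{R2} hold for $r\le\e/C$. Chaining boundedly many such balls along the curves in \ref{G2} extends this to $r\le K\e$, for any fixed $K$. Take a smooth partition of unity $(\chi_n)$ on $\overline O$, with supports of diameter at most $\e$, bounded overlap, and $|\nabla\chi_n|\le C/\e$. Choose balls $B^n\subset G$ of radius $\e/C$ within distance $C\e$ of $\operatorname{supp}\chi_n$, and put
\[
\M w=\sum_n\chi_n|B^n|^{-1}\int_{B^n}w.
\]
The Poincar\'e inequality on the scale $\e$ yields \eqref{Mgrad} and
\[
\|w-\M w\|_{L^p(G\cap B_r(x))}\le C\e\|\nabla w\|_{L^p(G\cap B_{r+C\e}(x))}\qquad(r\ge\e).
\]
The Poincar\'e inequality for $\M w$ on the convex set $O\cap B_r(x)$ now gives \ref{R2} for all $r\ge\e$, and in particular the global inequality. Counting the balls $B^n$ gives \ref{R1}.

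Finally, extend $w-\M w$ by Stein's operator on the scale $\e$ and add $\M w$. This extends $w$ to $O$, boundedly in $W^{1,1}$ and $H^1$. Hence \ref{R4} and $\|w\|_{L^6(G)}\le C\|w\|_{H^1(G)}$ hold. Applying \ref{R4} to $w^4$ gives \eqref{L4}.
\end{proof}

Let $G$ be regular. Let $\theta(x)$ and the symmetric matrix $a(t,x)$ be measurable, and bounded above and below by positive constants. Put $Q_r=(t_0-r^2,t_0)\times(G\cap B_r(x_0))$ with $x_0\in\overline G$. By \ref{R1}--\ref{R3}, the Neumann form on $\overline G$ satisfies the doubling and Poincar\'e conditions on small balls of its intrinsic metric, which is comparable to the Euclidean one. Hence the De~Giorgi--Nash--Moser theory of \cite{Sturm} applies in the following form. There are $\alpha_0\in(0,1)$ and $C$, depending only on the above constants, such that every weak solution of $\theta\partial_th=\nabla\cdot(a\nabla h)$ in $Q_s$, with zero flux on $\partial G$, satisfies
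\begin{equation}\label{DGN}
\operatorname*{osc}_{Q_r}h\le C(r/s)^{\alpha_0}s^{-5/2}\inf_{k\in\R}\|h-k\|_{L^2(Q_s)},\qquad Cr\le s\le1/C .
\end{equation}
We fix one $\alpha\in(0,\alpha_0)$ for all equations below. We consider right-hand sides $f$ such that
\begin{equation}\label{Mor}
|\langle f(t),\zeta\rangle|\le Kr^{1/2+\alpha}\|\zeta\|_{H^1(G)}\quad\text{if $\zeta$ is supported in a ball of radius }r\le1.
\end{equation}
By \ref{R4}, this holds for $f=h\gamma$ with $h$ bounded and $\gamma$ of quadratic growth.

\begin{lemma}\label{Lhol}
Assume \eqref{Mor}.
\begin{enumerate}[label=(\roman*)]
\item If $-\nabla\cdot(a\nabla w)=f$ in $G$ and $|w|\le K$, then $\|w\|_{C^\alpha(\overline G)}\le CK$ and $\|\nabla w\|_{L^2(G\cap B_r(x))}\le CKr^{1/2+\alpha}$ for $r\le1$.
\item Let $\theta\partial_tw=\nabla\cdot(a\nabla w)+f$ in $G$ with $\|w(0)\|_{W^{1,\infty}}\le K$. Suppose that $G$ or $w$ is bounded. Then
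\[
\|w\|_{C^{\alpha/2,\alpha}([0,T]\times\overline G)}+\sup_x\|\nabla w\|_{L^2((0,T)\times(G\cap B_1(x)))}\le CK.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We start with (ii). Let $\varrho=e^{-|x-x_0|}$. A partition of unity and \eqref{Mor} give $|\langle f,\varrho w\rangle|\le CK(\|w\|+\|\nabla w\|)$. If $G$ is unbounded, Caccioppoli's inequality shows that $\varrho w$ is an admissible test function. Testing with it, we get $\sup_t\|w\|^2+\int_0^T\|\nabla w\|^2\le CK^2$ for every $x_0$.

Set $w(t)=w(0)$ for $t<0$. The equation then holds on $(-\infty,T)$, if for $t<0$ we take $a=\mathrm{Id}$ and $\langle f,\zeta\rangle=\int_G\nabla w(0)\cdot\nabla\zeta$. This preserves \eqref{Mor}. In $Q_s$ write $w=h+g$, where $g$ solves the same equation as $w$, vanishes initially and on $\partial B_s(x_0)$, and has the natural boundary condition on $\partial G$. Testing with $g$ gives
\[
\frac{d}{dt}\int\theta g^2\le CK^2s^{1+2\alpha}+C\int g^2,\qquad\text{hence}\qquad\|g\|_{L^2(Q_s)}^2\le CK^2s^{5+2\alpha}.
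\]
Put $X(r)=\inf_k\|w-k\|^2_{L^2(Q_r)}$. Applying \eqref{DGN} to $h$, we obtain
\[
X(r)\le C(r/s)^{5+2\alpha_0}X(s)+CK^2s^{5+2\alpha},\qquad r\le s\le1/C.
\]
Since $\alpha<\alpha_0$, Campanato's iteration \cite[Ch.~III]{Gia} gives $X(r)\le CK^2r^{5+2\alpha}$. With \ref{R1}, this is the H\"older estimate.

For (i), regard $w$ as a time-independent solution and use the same iteration. The gradient bound follows by testing with $\chi^2(w-w(x))$, where $x\in\overline G$ and $\chi$ is a cut-off function for $B_r(x)$ in $B_{2r}(x)$.
\end{proof}

For two sets of data or solutions, indexed by $1$ and $2$, we denote their difference by $\delta$.

\begin{lemma}\label{Lpot}
Let $c,u$ be continuous and $|I|\le I_0$. Then \eqref{pot} has a unique continuous solution with $\int\psi\,d\nu_\e^-=0$. It satisfies
\begin{equation}\label{potbound}
\|(\phi,\psi)\|_{H^1}+\|(\phi,\psi)\|_{C^\alpha}\le C,\qquad\|\nabla\phi\|_{L^2(E_\e\cap B_r(x))}\le Cr^{1/2+\alpha}.
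\end{equation}
For all $\sigma>0$ and bounded $\zeta\in H^1(E_\e)$,
\begin{equation}\label{form}
\|\zeta\nabla\phi\|_{L^2}+\|\zeta\|_{L^2(\mu_\e)}\le\sigma\|\nabla\zeta\|_{L^2}+C_\sigma\|\zeta\|_{L^2}.
\end{equation}
For two sets of data,
\begin{equation}\label{potdiff}
\|(\delta\phi,\delta\psi)\|_{H^1}\le C\big(\|\delta c\,\nabla\phi_1\|_{L^2}+\|\delta c\|_{L^2(\mu_\e)}+\|\delta u\|_{L^2(\mu_\e)}+|\delta I|\big).
\end{equation}
\end{lemma}

\begin{proof}
If $\int\psi\,d\nu_\e^-=0$, then Lemma \ref{Lgeo} and \ref{G3} give
\[
\|(\phi,\psi)\|_{H^1}\le C\big(\|\nabla\phi\|_{L^2}+\|\nabla\psi\|_{L^2}+\|\psi-\phi\|_{L^2(\mu_\e)}\big).
\]
Indeed, one controls in turn the means of $\psi$ on $S_\e^-$, of $\phi$, and of $\psi$ on $S_\e^+$. Modify $J$ for $|\eta|>M$ by continuing it affinely with slope $\lambda$. Then \eqref{pot} is a Lipschitz, strongly monotone problem on the normalized pairs. It has a unique solution, bounded in $H^1$ independently of $M$. Adding a common constant to $\zeta$ and $\xi$ does not change \eqref{pot}, so all test functions are allowed.

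Test with $v_k=((\phi-k)_+,(\psi-k)_+)$, $k>0$. The contribution of $J(c,u,\eta)-J(c,u,0)$ is nonnegative, and $J(c,u,0)$ is bounded. Let
\[
m(k)=(dx+\mu_\e)(\{\phi>k\})+(dx+\mu_\e+\nu_\e^++\nu_\e^-)(\{\psi>k\}).
\]
By \eqref{L4}, $m(k)\le Ck^{-4}$ and
\[
\|\nabla v_k\|_{L^2}^2\le Cm(k)^{3/4}\|v_k\|_{H^1},\qquad\|v_k\|_{L^2}^2\le Cm(k)^{1/2}\|v_k\|_{H^1}^2.
\]
Thus, for $k'>k\ge k_0$, we have $\|v_k\|_{H^1}\le Cm(k)^{3/4}$ and $(k'-k)^4m(k')\le Cm(k)^3$. Stampacchia's iteration bounds $\phi$ and $\psi$ from above, independently of $M$ and $\e$. The lower bound is symmetric. For large $M$ the modification of $J$ is therefore inactive, and $j$ is bounded. Lemma \ref{Lhol}(i) gives \eqref{potbound}. Any continuous solution solves the modified problem for large $M$, which proves uniqueness.

Mollifying $\phi$ gives $\tilde\phi$ with $|\phi-\tilde\phi|\le\sigma$ and $|\nabla\tilde\phi|\le C_\sigma$. Testing \eqref{mphi} with $(\phi-\tilde\phi)\zeta^2$ yields
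\[
\|\zeta\nabla\phi\|_{L^2}^2\le C\|\zeta\nabla\phi\|_{L^2}\big(\sigma\|\nabla\zeta\|_{L^2}+C_\sigma\|\zeta\|_{L^2}\big)+C\sigma\|\zeta\|^2_{L^2(\mu_\e)}.
\]
With \eqref{trace} this proves \eqref{form}, after renaming $\sigma$. For \eqref{potdiff}, test the difference of the equations with $(\delta\phi,\delta\psi)$. Use that $\partial_\eta J\ge\lambda$ and that $J$ is Lipschitz for bounded $\eta$.
\end{proof}

By \ref{R1}, we may interpolate between $L^2$ and $C^\alpha$. So \eqref{potbound} and \eqref{potdiff} show that
\begin{equation}\label{potcont}
(c,u,I)\mapsto(\phi,\psi)\quad\text{is H\"older continuous in the supremum norms, uniformly in }\e.
\end{equation}
In particular, the potentials of a solution are measurable in time.

\begin{proposition}\label{Pexist}
The truncated problem has a solution $(c_\e,\phi_\e,\psi_\e,u_\e)$ on $[0,T]$. Every solution satisfies \eqref{potbound} for all $t$, and
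\[
\|c_\e\|_{C^{\alpha/2,\alpha}}+\|c_\e\|_{L^2(0,T;H^1)}+\|u_\e(\cdot,\e\,\cdot)\|_{C^{\alpha/2,\alpha}}+\|j_\e\|_\infty\le C.
\]
\end{proposition}

\begin{proof}
Given continuous $(\tilde c,\tilde u)$, compute $\phi,\psi,j$ at each time by Lemma \ref{Lpot}. Then solve \eqref{mc} and \eqref{mu} as linear equations for $(c,u)$, with all coefficients evaluated at $(\tilde c,\tilde u)$. By \eqref{potbound}, the term $\nabla\cdot(\tau\kappa a_\e\nabla\phi)$ satisfies \eqref{Mor}. In the variable $y=x/\e$, equation \eqref{mu} has diffusivity $d(\tilde u)$ and a bounded surface source on an $L$-Lipschitz set. Lemma \ref{Lhol}(ii) thus gives the stated bounds for $(c,u)$, whatever $(\tilde c,\tilde u)$ is.

The map $(\tilde c,\tilde u)\mapsto(c,u)$ therefore has relatively compact range in the continuous functions. It is continuous, by \eqref{potdiff}, \eqref{potcont} and uniqueness for the linear equations. Schauder's theorem gives a fixed point. Every solution is a fixed point, so it obeys the bounds.
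\end{proof}

\subsection{Estimates for differences and shifts}

Subtracting two quasilinear equations produces the term $\int w^2|\nabla w_1|^2$, where $w$ is the difference of the solutions. We absorb it by a weight. The test functions are of a kind familiar from equations with quadratic growth \cite{LSU}. We use the norms from \eqref{trace}, with $\varrho=e^{-|x|}$, or with $\varrho=1$ if $G$ is bounded.

\begin{lemma}\label{Lstab}
Let $G$ be regular, let $\theta,a$ be as in Lemma \ref{Lhol}, and let $\gamma$ have quadratic growth. Let $k$ be a Lipschitz function, bounded above and below by positive constants. For $n=1,2$, let $w_n$ be bounded solutions of
\[
\theta\partial_tw_n=\nabla\cdot\big(k(w_n)a\nabla w_n+F_n\big)+h_n\gamma\qquad\text{in }G,
\]
with $h_n$ bounded and $\int_0^T(\|\nabla w_n\|^2+\|F_n\|^2)<\infty$. Assume that $w_1\in C^{\alpha/2,\alpha}$, and that
\[
\|\zeta F_1(t)\|\le\sigma\|\nabla\zeta\|+C_\sigma\|\zeta\|\qquad\text{for all $\sigma>0$, $t$ and bounded $\zeta$.}
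\]
Then $w=w_1-w_2$ satisfies, for $t_0\le t$,
\[
\|w(t)\|^2+\int_{t_0}^t\|\nabla w\|^2\le C\|w(t_0)\|^2+C\int_{t_0}^t\big(\|\delta F\|^2+\|\delta h\|_\gamma^2\big).
\]
Besides the structural constants, $C$ depends only on $\|w_1\|_{C^{\alpha/2,\alpha}}$, $\|h_1\|_\infty$ and the $C_\sigma$.
\end{lemma}

\begin{proof}
Put $q_n=k(w_n)a\nabla w_n$ and
\[
W=\|w\|,\qquad Y=\|\nabla w\|,\qquad N=\|w\nabla w_1\|,\qquad H=\|\delta F\|+\|\delta h\|_\gamma.
\]
We have $\delta q=k(w_2)a\nabla w+(k(w_1)-k(w_2))a\nabla w_1$, so $\|\delta q\|\le C(Y+N)$. Testing the difference of the equations with $\varrho w$ and using \eqref{trace}, we find positive constants $c_1,C_1$ with
\begin{equation}\label{en1}
\frac{d}{dt}\int\theta\varrho w^2+c_1Y^2\le C_1(N^2+W^2+H^2).
\end{equation}

Let $\sigma\in(0,1)$. Mollify $w_1$ to get $\tilde w$ such that $v=w_1-\tilde w$ satisfies $|v|\le\sigma$, and $|\partial_t\tilde w|+|\nabla\tilde w|\le C_\sigma$. Since $v$ and $w$ are bounded, Steklov averaging justifies the identity
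\begin{equation}\label{chain}
\frac12\frac{d}{dt}\int\theta\varrho v^2w^2=\langle\theta\partial_tw_1,\varrho vw^2\rangle+\langle\theta\partial_tw,\varrho v^2w\rangle-\int\theta\varrho vw^2\partial_t\tilde w .
\end{equation}
The last term is at most $C_\sigma W^2$. For the other two, note that
\begin{align*}
\nabla(\varrho vw^2)&=\varrho w\,(w\nabla w_1+r),&\|r\|&\le2\sigma Y+C_\sigma W,\\
\nabla(\varrho v^2w)&=\varrho\,r',&\|r'\|&\le2\sigma(Y+N)+C_\sigma W.
\end{align*}
By the equation for $w_1$, the first term on the right of \eqref{chain} equals
\[
-\int\varrho\,(wq_1+wF_1)\cdot(w\nabla w_1+r)+\int\varrho h_1vw^2\,d\gamma .
\]
Ellipticity bounds this, with some $c_2>0$, by
\[
-c_2N^2+CN\|r\|+(\sigma Y+C_\sigma W)(N+\|r\|)+C\sigma(Y+W)^2.
\]
The second term in \eqref{chain} is at most $C(Y+N+H)\|r'\|+C\sigma H(Y+W)$. Young's inequality now gives
\begin{equation}\label{en2}
\frac{d}{dt}\int\theta\varrho v^2w^2+2c_2N^2\le C_2\sigma(Y^2+N^2)+C_\sigma(W^2+H^2),
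\end{equation}
where $c_2$ and $C_2$ do not depend on $\sigma$. Add $C_1/c_2$ times \eqref{en2} to \eqref{en1}, and then fix $\sigma$ small. This yields
\[
\frac{d}{dt}\int\theta\varrho\Big(1+\frac{C_1}{c_2}v^2\Big)w^2+\frac{c_1}{2}Y^2\le C(W^2+H^2),
\]
and Gronwall's inequality completes the proof.
\end{proof}

Seen from any point on the scale $\e$, equation \eqref{mu} has the form
\begin{equation}\label{slow}
\beta\partial_tu=\nabla_y\cdot\big(d(u)\nabla_yu\big)-J(c,u,\eta)\gamma\qquad\text{in }P.
\end{equation}
Here $P$ is $L$-Lipschitz and $\gamma$ is a measure of quadratic growth on $\partial P$. We call the functions $c(t,y)$ and $\eta(t,y)$ the \emph{drivers}. The next lemma plays the role of \cite[Lemma 2]{GNR}. It will be applied to views of $u_\e$ from two different points.

\begin{lemma}[Shift estimate]\label{Lshift}
Let $u_1,u_2$ be bounded solutions of \eqref{slow} on the same $(P,\gamma)$. Assume that the drivers are bounded, and the initial values are bounded in $W^{1,\infty}$, by a given constant. Put $g=\|\delta c\|_\gamma^2+\|\delta\eta\|_\gamma^2$. Then, uniformly in $(P,\gamma)$,
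\begin{equation}\label{shift}
\|\delta u(t)\|^2+\int_{t_0}^t\|\nabla\delta u\|^2\le C\|\delta u(t_0)\|^2+C\int_{t_0}^tg.
\end{equation}
If $\delta u(t_0)=0$, then also
\begin{equation}\label{short}
\int_{t_0}^t\|\delta u\|_\gamma^2\le C\sqrt{t-t_0}\int_{t_0}^tg.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{Lhol}, we may apply Lemma \ref{Lstab} with $F_n=0$ and $h_n=-J(c_n,u_n,\eta_n)$. By \eqref{trace},
\[
\|\delta h\|_\gamma^2\le Cg+C\|\delta u\|_\gamma^2\le Cg+\sigma\|\nabla\delta u\|^2+C_\sigma\|\delta u\|^2.
\]
Absorbing the gradient and using Gronwall's inequality gives \eqref{shift}. Then \eqref{short} follows from \eqref{trace}, \eqref{shift} and the Cauchy--Schwarz inequality in time.
\end{proof}

\begin{proposition}\label{Puniq}
The truncated problem has only one solution.
\end{proposition}

\begin{proof}
Suppose that two solutions agree up to time $t_0$, and put
\[
\Xi^2=\|\delta c\,\nabla\phi_1\|^2_{L^2}+\|\delta c\|^2_{L^2(\mu_\e)}+\|\delta u\|^2_{L^2(\mu_\e)}.
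\]
By \eqref{potdiff}, $\|(\delta\phi,\delta\psi)\|_{H^1}\le C\Xi$. Apply Lemma \ref{Lstab} to \eqref{mc}, with $\varrho=1$ and $F_n=-\tau(c_n)\kappa(c_n)a_\e\nabla\phi_n$. Its hypothesis on $F_1$ is \eqref{form}, and $\|\delta F\|\le C\Xi$. Hence
\begin{equation}\label{cdiff}
\sup_{[t_0,t]}\|\delta c\|_{L^2}^2+\int_{t_0}^t\|\nabla\delta c\|_{L^2}^2\le C\int_{t_0}^t\Xi^2.
\end{equation}
Estimate the first two terms of $\Xi^2$ by \eqref{form} and \eqref{cdiff}. Estimate the third by \eqref{short} on $\e^{-1}P_\e^\pm$, with $\varrho=1$. We obtain
\[
\int_{t_0}^t\Xi^2\le C\big(\sigma^2+C_\sigma(t-t_0)+\sqrt{t-t_0}\big)\int_{t_0}^t\Xi^2 .
\]
So $\Xi=0$ on an interval whose length does not depend on $t_0$. By \eqref{cdiff}, \eqref{potdiff} and \eqref{shift}, the solutions agree there. We conclude by iteration.
\end{proof}

\section{Unfolding and compactness without periodicity}\label{S3}

Let $\K$ be the set of pairs $(P,\gamma)$, where $P\subset\R^3$ is $L$-Lipschitz and $\gamma$ is a measure on $\partial P$ of quadratic growth. The growth constant is fixed, and large enough for the area measure on $\partial P$ to be admitted. Convergence in $\K$ means that $1_{P_n}\to1_P$ in $L^1_{\rm loc}$ and $\gamma_n\to\gamma$ vaguely.

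The space $\K$ is compact and metrizable. Along a convergent sequence, the closures and the boundaries converge locally in the Hausdorff sense, and each compact subset of $P$ eventually lies in $P_n$. These facts follow from the Arzel\`a--Ascoli theorem for the local graph functions; see \cite[Section 2.4]{HP}.

\begin{definition}
For $x\in\overline{\Omega^\pm}$, the \emph{local geometry} and the \emph{unfolding operator} are
\[
(P_{\e,x},\gamma_{\e,x})=\big(\e^{-1}(P_\e^\pm-x),\ \mathcal H^2|_{\e^{-1}(\Gamma_\e^\pm-x)}\big),\qquad\te v(t,x,y)=v(t,x+\e y).
\]
We put $z_\e(x)=(x,P_{\e,x},\gamma_{\e,x})$, a point of the compact space $\mathcal Z=(\overline{\Omega^-}\cup\overline{\Omega^+})\times\K$. We denote by $Z_\e$ the range of $z_\e$, and by $\pi_\e$ the image of Lebesgue measure under $z_\e$.
\end{definition}

Fix $\vartheta\in C_c(B_1)$ with $\vartheta\ge0$ and $\int\vartheta=1$. For bounded Borel $f$, Fubini's theorem gives
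\begin{equation}\label{avg}
\int f\,d\mu_\e=\int_{\Omega^-\cup\Omega^+}\int\vartheta(y)f(x+\e y)\,d\gamma_{\e,x}(y)\,dx+O(\e)\|f\|_\infty .
\end{equation}
The error comes from the points $x$ outside the electrodes and within distance $\e$ of them.

For the conducting phases we need a version of H-compactness in perforated domains, compare \cite{BDD}. We include a proof, since our holes may meet the outer boundary.

\begin{lemma}\label{LH}
Let $(G_\e,O)$ be as in \ref{G2} and $a_\e$ as in \ref{A1}. There are a subsequence and a bounded, symmetric, uniformly elliptic matrix field $a_0$ on $O$ with the following property. For each $\zeta\in C^\infty(\overline O)$ there is a bounded sequence $\zeta_\e\in H^1(G_\e)$ with $\|\zeta_\e-\zeta\|_{L^2(G_\e)}\to0$, such that
\begin{equation}\label{Hconv}
\int_{G_\e}k_\e\,a_\e\nabla v_\e\cdot\nabla\zeta_\e\to\int_Ok\,a_0\nabla v\cdot\nabla\zeta
\end{equation}
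whenever $k,v\in C(\overline O)$, $k_\e\to k$ uniformly, $v_\e$ is bounded in $H^1(G_\e)$, and $\|v_\e-v\|_{L^2(G_\e)}\to0$. Such a function $v$ belongs to $H^1(O)$.
\end{lemma}

\begin{proof}
The last claim holds because $\M v_\e$ is bounded in $H^1(O)$ and converges to $v$ in $L^2(O)$.

Let $m$ be the infimum of $\liminf\int_{G_\e}a_\e\nabla w_\e\cdot\nabla w_\e$, over all subsequences and all $w_\e$ with $\|w_\e-x_1\|_{L^2(G_\e)}\to0$. By a diagonal argument, $m$ is the limit of these energies for some subsequence and some $w_\e^1$. Let $r_\e$ be bounded in $H^1(G_\e)$ and tend to zero in $L^2(G_\e)$. Comparing $w_\e^1$ with $w_\e^1+sr_\e$ for small $s$ of either sign shows that $\int_{G_\e}a_\e\nabla w_\e^1\cdot\nabla r_\e\to0$. Passing to further subsequences, construct $w_\e^2,w_\e^3$ in the same way, and let $a_0e_i$ be the weak $L^2$ limit of $1_{G_\e}a_\e\nabla w_\e^i$. The choice $r_\e=k(v_\e-v)$, with $k$ smooth, gives
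\begin{equation}\label{star}
\int_{G_\e}k\,a_\e\nabla w_\e^i\cdot\nabla v_\e\to\int_Ok\,a_0e_i\cdot\nabla v.
\end{equation}
By uniform approximation, this extends to continuous $k$ and to $k_\e\to k$.

Taking $v_\e=w_\e^l$ shows that $a_0$ is symmetric. For $p\in\R^3$ put $w_\e=\sum_ip_iw_\e^i$, and let $k\ge0$. Weak lower semicontinuity, \eqref{star} and \eqref{Mgrad} give
\begin{align*}
\int_Ok|a_0p|^2&\le\liminf\int_{G_\e}k|a_\e\nabla w_\e|^2\le L\int_Ok\,a_0p\cdot p,\\
\int_Ok|p|^2&\le\liminf\int_Ok|\nabla\M w_\e|^2\le C\int_Ok\,a_0p\cdot p .
\end{align*}
Thus $a_0$ is bounded and elliptic. Finally, put $\zeta_\e=\zeta+\sum_i\partial_i\zeta\,(w_\e^i-x_i)$. Then $\nabla\zeta_\e-\sum_i\partial_i\zeta\,\nabla w_\e^i\to0$ in $L^2(G_\e)$, and \eqref{Hconv} follows from \eqref{star}.
\end{proof}

\begin{definition}\label{Deff}
The microstructures have the \emph{effective data} $(\theta_0,a_0,b_0,\nu_0^\pm,\pi,Z)$ if:
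\begin{enumerate}[label=(\roman*)]
\item the conclusion of Lemma \ref{LH} holds for $a_\e$ on $E_\e$ with limit $a_0$, and for $b_\e$ on $S_\e^\pm$ with limit $b_0$;
\item $1_{E_\e}\theta_\e\to\theta_0$ weakly$^*$ in $L^\infty(\Omega)$;
\item $\nu_\e^\pm\to\nu_0^\pm$ and $\pi_\e\to\pi$ weakly as measures;
\item $Z_\e\to Z$ in the Hausdorff metric on the closed subsets of $\mathcal Z$.
\end{enumerate}
\end{definition}

By Lemma \ref{LH} and compactness, \emph{every sequence of microstructures has a subsequence with effective data}. This subsequence does not depend on the constitutive laws, the current or the initial values. We fix it from now on.

By \ref{R1}, $\theta_0$ is bounded below by a positive constant. The measures $\nu_0^\pm$ have quadratic growth, and $\operatorname{supp}\pi\subset Z$. The $x$-marginal of $\pi$ is Lebesgue measure, so $\pi=dx\otimes\pi_x$ with probability measures $\pi_x$ on $\K$.

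\begin{proposition}\label{Pbulk}
Along a further subsequence, the extended truncated solutions $c_\e,\phi_\e,\psi_\e$ converge to functions $c_0,\phi_0,\psi_0$, uniformly for $t\in[0,T]$ and $x$ in bounded sets. The limits are H\"older continuous in $x$, uniformly in $t$.
\end{proposition}

\begin{proof}
For $c_\e$ this follows from Proposition \ref{Pexist}. Let $I_0=\sup_{[0,T]}|I|$. For $|s|\le I_0$, let $\Phi_\e(t,s,\cdot)$ be the solution of \eqref{pot} with the data $(c_\e(t),u_\e(t),s)$. Both $c_\e$ and $u_\e$ are H\"older continuous in time, uniformly in $\e$ and $x$. By \eqref{potbound} and \eqref{potcont}, the functions $\Phi_\e$ are uniformly H\"older continuous in $(t,s,x)$. Extend them, apply the Arzel\`a--Ascoli theorem, and put $s=I(t)$.
\end{proof}

Put $\eta_0=\psi_0-\phi_0$. For $z=(x,P,\gamma)\in Z$ consider the local problem
\begin{equation}\label{loc}
\beta\partial_tu_z=\nabla_y\cdot\big(d(u_z)\nabla_yu_z\big)-J\big(c_0(t,x),u_z,\eta_0(t,x)\big)\gamma\ \text{ in }P,\qquad u_z(0)=u^{\rm in}(x).
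\end{equation}
The associated volumetric reaction rate is
\begin{equation}\label{jbar}
\bar\jmath(t,x)=\int_\K\int\vartheta(y)\,J\big(c_0(t,x),u_z(t,y),\eta_0(t,x)\big)\,d\gamma(y)\,d\pi_x(P,\gamma)
\end{equation}
in the electrodes, and $\bar\jmath=0$ in the separator.

\begin{theorem}\label{Tcomp}
For each $z\in Z$, the truncated problem \eqref{loc} has a unique bounded solution. The function $u_z(t,y)$ is bounded and jointly continuous for $t\in[0,T]$, $z\in Z$, $y\in\overline P$. Along the subsequence of Proposition \ref{Pbulk}:
\begin{enumerate}[label=(\roman*)]
\item If $z_\e(x_\e)\to z$, then the H\"older extensions of $\te u_\e(\cdot,x_\e,\cdot)$ converge to $u_z$, uniformly on compact subsets of $[0,T]\times\overline P$. The same holds along any further subsequence.
\item $\int j_\e(t)\zeta\,d\mu_\e\to\int_\Omega\bar\jmath(t)\zeta\,dx$ for all $t\in[0,T]$ and $\zeta\in C(\overline\Omega)$.
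\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Compactness in $t$ and $y$.} Let $(P_n,\gamma_n)\to(P,\gamma)$, and let $u_n$ be bounded solutions of \eqref{slow} on $P_n$. Assume that the drivers are uniformly bounded and converge locally uniformly to $(c_0,\eta_0)(t,x)$, for a fixed $x$. Assume also that the initial values are bounded in $W^{1,\infty}$ and converge locally uniformly to $u^{\rm in}(x)$.

By Lemma \ref{Lhol}, a subsequence of the extensions of $u_n$ converges locally uniformly to a bounded function $u$, and $1_{P_n}\nabla u_n$ converges weakly in $L^2_{\rm loc}$. The weak limit equals $\nabla u$ in $P$, because compact subsets of $P$ eventually lie in $P_n$. It vanishes outside $P$, because $1_{P_n}\to1_P$. The surface terms converge since the integrands converge locally uniformly and $\gamma_n\to\gamma$. So $u$ solves \eqref{loc} for $z=(x,P,\gamma)$.

\emph{Shifts.} Take two such sequences with the same limit geometry, and with points $x,x'$ in the same electrode. Their limits $u,u'$ are defined on the same set. Hence \eqref{shift} applies with $\varrho=e^{-|y|}$ and gives
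\[
\sup_t\|u(t)-u'(t)\|\le C|x-x'|+C\sup_t\big|(c_0,\eta_0)(t,x)-(c_0,\eta_0)(t,x')\big|.
\]
For $x=x'$ the limits coincide. Likewise, \eqref{loc} has at most one bounded solution. Thus the whole sequence $u_n$ converges to it on $\overline P$.

\emph{Conclusion.} By Proposition \ref{Pbulk}, these steps apply to $\te u_\e(\cdot,x_\e,\cdot)$ whenever $z_\e(x_\e)\to z$. Every $z\in Z$ is such a limit. This proves existence and (i), and Lemma \ref{Lhol} bounds $u_z$ uniformly. Applying the same steps to $u_{z_n}$ with $z_n\to z$ gives the joint continuity.

For (ii), fix $t$ and put
\begin{align*}
f_\e(x)&=\int\vartheta(y)\,(j_\e\zeta)(t,x+\e y)\,d\gamma_{\e,x}(y),\\
f(z)&=\zeta(x)\int\vartheta(y)\,J\big(c_0(t,x),u_z(t,y),\eta_0(t,x)\big)\,d\gamma(y).
\end{align*}
The function $f$ is continuous on $Z$, and we extend it continuously to $\mathcal Z$. By (i), $f_\e(x_\e)\to f(z)$ whenever $z_\e(x_\e)\to z$. Since $\mathcal Z$ is compact and $Z_\e\to Z$, it follows that $\sup_x|f_\e(x)-f(z_\e(x))|\to0$. Hence $\int f_\e\,dx\to\int f\,d\pi$, and \eqref{avg} gives (ii).
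\end{proof}

\section{Derivation of the macroscopic model}\label{S4}

The DFN model associated with the effective data is
\begin{subequations}\label{macro}
\begin{align}
\theta_0\partial_tc_0&=\nabla\cdot\big(D(c_0)a_0\nabla c_0-\tau(c_0)\kappa(c_0)a_0\nabla\phi_0\big)&&\text{in }\Omega,\label{Mc}\\
0&=\nabla\cdot\big(\kappa(c_0)a_0\nabla\phi_0\big)+\bar\jmath&&\text{in }\Omega,\label{Mphi}\\
0&=\nabla\cdot(b_0\nabla\psi_0)-\bar\jmath+I(t)\nu_0&&\text{in }\Omega^-\cup\Omega^+,\label{Mpsi}
\end{align}
\end{subequations}
coupled to \eqref{loc} for all $z\in Z$ through \eqref{jbar}. Here $\nu_0=\nu_0^+-\nu_0^-$, $c_0(0)=c^{\rm in}$ and $\int\psi_0\,d\nu_0^-=0$. The voltage is $V_0=\int\psi_0\,d\nu_0$.

For $c_0,\phi_0,\psi_0$, solutions are defined as in Definition \ref{Dsol}. The function $u_z(t,y)$ must be jointly continuous, locally of class $L^2(0,T;H^1)$ in $\overline P$, and take values in a compact subset of $(0,1)$. In the truncated problem the last condition is replaced by boundedness.

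\begin{proposition}\label{Plimit}
The truncated macroscopic problem has exactly one solution on $[0,T]$. Proposition \ref{Pbulk} and Theorem \ref{Tcomp} hold with this limit on $\overline\Omega$, respectively $\overline{\Omega^\pm}$, along the whole sequence fixed after Definition \ref{Deff}.
\end{proposition}

\begin{proof}
\emph{Passage to the limit.} Take the subsequence of Proposition \ref{Pbulk} and fix $t$. For smooth $\zeta,\xi$, test \eqref{pot} with the functions $\zeta_\e,\xi_\e$ of Lemma \ref{LH}. The volume terms converge by \eqref{Hconv}. By \eqref{trace}, we may replace $\zeta_\e,\xi_\e$ by $\zeta,\xi$ in the integrals against $\mu_\e$ and $\nu_\e$. These integrals converge by Theorem \ref{Tcomp}(ii) and the weak convergence of $\nu_\e^\pm$. This gives \eqref{Mphi} and \eqref{Mpsi}. The normalization passes to the limit by uniform convergence.

Next, $\M c_\e$ is bounded in $L^2(0,T;H^1(\Omega))$, so $c_0$ belongs to this space. Test \eqref{mc} with $\chi(t)\zeta_\e(x)$, where $\chi\in C_c^\infty([0,T))$. The time derivative and initial terms converge because $c_\e\to c_0$ uniformly and $1_{E_\e}\theta_\e\to\theta_0$ weakly$^*$. For the diffusion term, apply \eqref{Hconv} with $k_\e=1$ and $v_\e=\int_0^T\chi\,\mathcal D(c_\e)\,dt$, where $\mathcal D'=D$. For the migration term, apply \eqref{Hconv} at each time with $k_\e=\tau(c_\e)\kappa(c_\e)$ and $v_\e=\phi_\e$, and use dominated convergence. This gives \eqref{Mc}.

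\emph{Uniqueness.} The sets $\Omega$ and $\Omega^\pm$ are boxes, so the inequalities of Lemma \ref{Lgeo} hold for them. The weak form of \eqref{Mphi}--\eqref{Mpsi} is \eqref{pot} with $\mu_\e$ replaced by
\[
d\mathfrak m(z,y)=\vartheta(y)\,d\gamma(y)\,d\pi(z).
\]
The $x$-marginal of $\mathfrak m$ has a bounded density. By \eqref{avg} and \ref{G3}, it has mass at least $1/L$ in each electrode. In the proof of Lemma \ref{Lpot}, $u$ enters only as a parameter in the interface integral. That lemma therefore holds with $\mathfrak m$ in place of $\mu_\e$, and Lemma \ref{Lhol} shows that $c_0$ is H\"older continuous.

We can now repeat the proof of Proposition \ref{Puniq} with $\mathfrak m$ in place of $\mu_\e$. Only the estimate of the third term of $\Xi^2$ changes. Apply \eqref{short} to each $u_z$ with $\varrho=e^{-|y|}$. The drivers do not depend on $y$, and $\vartheta\le C\varrho$. Integrating against $\pi$, we get
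\[
\int_{t_0}^t\|\delta u\|^2_{L^2(\mathfrak m)}\le C\sqrt{t-t_0}\int_{t_0}^t\int_{\Omega^-\cup\Omega^+}\big(|\delta c_0|^2+|\delta\eta_0|^2\big)\,dx\le C\sqrt{t-t_0}\int_{t_0}^t\Xi^2,
\]
by \eqref{cdiff} and \eqref{potdiff}. As before, $c_0,\phi_0,\psi_0$ are unique. By \eqref{shift}, so is $u_z$ for every $z\in Z$. Uniqueness of the limit implies convergence of the whole sequence.
\end{proof}

We now return to the original constitutive laws.

\begin{theorem}\label{Tmain}
Assume \ref{G1}--\ref{G3} and \ref{A1}--\ref{A4}. Let the microstructures have effective data, as is always the case along a subsequence. Then there is $T_*\in(0,\infty]$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The DFN model \eqref{macro}, \eqref{loc}, \eqref{jbar} has a solution on $[0,T]$ if and only if $T<T_*$, and this solution is unique. If $T_*<\infty$, the values of $(c_0,u_z)$ for $t<T_*$ do not lie in a compact subset of $(0,\infty)\times(0,1)$.
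\item Let $T<T_*$. For all small $\e$, the pore-scale model \eqref{micro} has a unique solution on $[0,T]$, and
\[
\sup_{t\in[0,T]}\Big(\|c_\e-c_0\|_{C(\overline{E_\e})}+\|\phi_\e-\phi_0\|_{C(\overline{E_\e})}+\|\psi_\e-\psi_0\|_{C(\overline{S_\e})}+|V_\e-V_0|\Big)\to0.
\]
If $x_\e\in\overline{P_\e}$ and $z_\e(x_\e)\to z$ along a subsequence, then along that subsequence
\[
\sup_{t\in[0,T]}|u_\e(t,x_\e)-u_z(t,0)|\to0.
\]
\item Conversely, suppose that for infinitely many $\e$ the pore-scale model has a solution on $[0,T]$, with $(c_\e,u_\e)$ taking values in a fixed compact subset of $(0,\infty)\times(0,1)$. Then $T<T_*$.
\end{enumerate}
\end{theorem}

Every sequence $x_\e\in\overline{P_\e}$ has a subsequence as in (ii). So the convergence of $u_\e$ is uniform on the whole active material.

\begin{proof}
By Proposition \ref{Plimit}, for each $R$ the truncated macroscopic problem has a unique solution on $[0,\infty)$. On bounded time intervals, $c_0$ and $u_z$ are H\"older continuous in $t$, uniformly in the other variables. Let $T_R$ be the supremum of those $T$ for which their values on $[0,T]$ lie in a compact subset of the interior of $K_R$. For large $R$ we have $T_R>0$, and by uniqueness $T_R$ is nondecreasing in $R$. Put $T_*=\sup_RT_R$.

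(i) For $T<T_R$, the truncated solution solves the original problem on $[0,T]$. Conversely, a solution on $[0,T]$ is the truncated solution for all large $R$. It is therefore unique, and uniform continuity in time gives $T<T_R$ for large $R$. If $T_*<\infty$ and the values stayed in a compact set for $t<T_*$, the same argument would give $T_R>T_*$ for large $R$, which is impossible.

(ii) Choose $R$ with $T<T_R$. By Proposition \ref{Plimit}, the truncated pore-scale solutions converge as stated. The voltages converge uniformly because $\nu_\e\to\nu_0$ weakly and the functions $\psi_0(t)$ are equicontinuous. For small $\e$, $c_\e$ takes values in $[1/R,R]$. If $u_\e(t_\e,x_\e)\notin[1/R,1-1/R]$ for infinitely many $\e$, we could extract a subsequence with $z_\e(x_\e)\to z\in Z$. This contradicts Theorem \ref{Tcomp}(i) and $T<T_R$. So the truncation is inactive for small $\e$, and we have a solution of \eqref{micro}. Any two solutions solve a common truncated problem, and agree by Proposition \ref{Puniq}.

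(iii) Choose $R$ so that the given compact set lies in the interior of $K_R$. The given solutions are then the truncated ones. By \ref{G2} and Theorem \ref{Tcomp}(i), all values of the truncated limit on $[0,T]$ are limits of their values. Hence $T<T_R\le T_*$.
\end{proof}

\begin{remark}\mbox{}
\begin{enumerate}[label=(\roman*)]
\item \emph{Periodic and random electrodes.} Suppose that in each of the three layers, away from an $O(\e)$-neighbourhood of its boundary, the microstructure is the $\e$-dilate of a periodic one. Then $\theta_0,a_0,b_0$ are the classical constant coefficients: insert $v_\e=x_l+\e\chi_l(x/\e)$ in \eqref{star}, with $\chi_l$ the usual corrector and $k$ compactly supported in the layer. The measure $\pi_x$ is the law of a uniformly distributed translate of the periodic geometry. By uniqueness, the solution of \eqref{loc} is periodic, and $\bar\jmath$ is the integral of $J$ over the reacting surface in one cell.

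For a stationary ergodic microstructure satisfying \ref{G1}--\ref{G3}, the ergodic theorem and the correctors of \cite{JKO} identify $\theta_0,a_0,b_0,\pi$ in the same way. They are almost surely deterministic, and $\pi_x$ is the law of the geometry.

\item \emph{The classical model.} Let $P_\e^\pm$ consist of separate balls of radius $\e r_\pm$, and let $\Gamma_\e=\partial P_\e$. By uniqueness, $u_z$ is radial in each ball and solves
\[
\beta\partial_tu=r^{-2}\partial_r\big(r^2d(u)\partial_ru\big),\qquad-d(u)\partial_ru=J(c_0,u,\eta_0)\quad\text{at }r=r_\pm.
\]
Then $\bar\jmath$ is $J$ times the specific surface area. Suppose also that the data depend only on $x_3$, that $a_0,b_0$ are diagonal, and that $\nu_0^\pm$ are uniform on the collectors. Then a solution of the pseudo-two-dimensional system of \cite{FDN} solves \eqref{macro}, and is therefore the limit. Balls of varying radii give models with a size distribution, as in \cite{Kirk}.

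\item \emph{Rare geometries.} Points of $Z\setminus\operatorname{supp}\pi$, such as particles cut by the edge of an electrode, do not affect \eqref{macro}. They matter only if they fill or empty first. This cannot happen for \eqref{BV} with $U^\pm(0+)=\infty$ and $U^\pm(1-)=-\infty$. In that case, for $(c,\eta)$ in a compact set, $J\le0$ near $u=0$ and $J\ge0$ near $u=1$. Testing \eqref{loc} with $e^{-|y|}(u-k)_+$ and $e^{-|y|}(k-u)_+$ then keeps all $u_z$ in a compact subset of $(0,1)$. So $T_*$ does not depend on $Z$.

\item \emph{Scope.} We give no rate of convergence, since our hypotheses impose none on the microstructure. The model is isothermal and has no mechanical effects. Condition \ref{G1} allows particles joined by necks, but excludes cusps.
\end{enumerate}
\end{remark}

\end{document}
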